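\documentclass[pra,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cE}{\mathcal E}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\scc}{\mathsf c}

\begin{document}

\title{Hydrodynamic limit of the entanglement negativity in quadratic Lindblad systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caceffo and Alba conjectured that, in quadratic Lindblad chains with dissipation rates of order $1/\ell$, the logarithmic negativity between intervals of size $\ell$ is a sum over independent quasiparticle multiplets. We prove this for fermions and for gapped bosons. The proof covers any dimension and band structure, inhomogeneous initial states, and baths that vary in space and time. We then show that a weak linear bath never increases the extensive negativity. For fermions it never destroys it in finite time, and this also holds for the ordinary, non-Gaussian partial transpose. For bosons, noise of full rank leaves no more entanglement than the ground state has, after a time that does not depend on the initial state. Finally, for number-conserving fermions with gain and loss the formula has vanishing relative error at every dissipation rate, whereas this fails in the Kitaev chain.
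\end{abstract}

\maketitle

\section{Introduction}

After a quench in a free lattice model, entanglement is created locally and spread by ballistic quasiparticles~\cite{CC,FC}. In closed systems this picture also predicts the logarithmic negativity~\cite{AC}, and it has been formulated for inhomogeneous states, multiplets and higher dimensions~\cite{BFPC,BC,Gibbins}. In open systems the state is mixed, so entropies no longer measure entanglement and the negativity becomes the natural quantity. Its hydrodynamic limit has been derived from the microscopic dynamics in special cases, notably the N\'eel quench in the tight-binding chain with gain and loss~\cite{AlbaCarollo}.

Caceffo and Alba~\cite{source} proposed a general rule. One evolves the correlation matrix of each multiplet with the Lindblad equation, moves its members along straight lines, and adds up the negativities of the multiplets shared by the two regions. They stated the rule as a conjecture, motivated it by treating mesoscopic cells as independent, and tested it numerically in three chains. The same coarse graining has since been applied to entanglement Hamiltonians~\cite{TRC}, and Ref.~\cite{review} reviews the subject. General bounds and area laws for the fermionic negativity are known~\cite{MG}, but they do not determine its scaling function. To our knowledge the conjecture has remained unproved.

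Here we prove it and extend it in three directions left open in Ref.~\cite{source}: higher dimensions, inhomogeneous dissipation and, for fermions, periodic driving. We also determine, for the fermionic models of that work, whether the formula survives at finite dissipation rate.

The proof does not use cells. We undo the Hamiltonian evolution, so that the regions move while the state changes only through the bath. In this frame both the state and the regions are locally translation invariant, and every trace reduces to a phase-space integral. The tools descend from the semiclassical theory of Wigner measures~\cite{GMMP}, from locally Toeplitz sequences~\cite{Tilli}, and from the secular average of Davies~\cite{Davies}. We prove the versions that we need.

Section~\ref{sec:frame} states the main theorem. Sections~\ref{sec:ferm} and~\ref{sec:bos} give its consequences for fermions and bosons, Section~\ref{sec:inh} solves a case with an inhomogeneous bath, and Section~\ref{sec:concl} concludes. Appendices~\ref{app:symb}--\ref{app:main} prove the main theorem. Appendices~\ref{app:ferm} and~\ref{app:bos} contain the remaining proofs.

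\section{Hydrodynamic limit of the negativity}
\label{sec:frame}

\subsection{Setting}

Consider the lattice $\mathbb Z^d$ with $n$ modes per unit cell. Let $r$ collect the Majorana operators, $\{r_\alpha,r_\beta\}=2\delta_{\alpha\beta}$, or the bosonic quadratures, $[r_\alpha,r_\beta]=i\Omega_{\alpha\beta}$. A centered Gaussian state is specified by the real matrix $\Gamma_{\alpha\beta}=\frac i2\langle[r_\alpha,r_\beta]\rangle$ for fermions, or $\Gamma_{\alpha\beta}=\langle\{r_\alpha,r_\beta\}\rangle$ for bosons. We view $\Gamma$ as an operator on $\ell^2(\mathbb Z^d;\mathbb C^{2n})$. We write $\hat\jmath$ for the position and $b(\hat k)$ for the translation-invariant operator with Fourier transform $b(k)$.

Let $\ell$ be the macroscopic length and $\tau=t/\ell$. A quadratic Lindblad equation with rates of order $1/\ell$ preserves Gaussianity and gives~\cite{CarolloAlba,source}
\begin{equation}
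\partial_\tau\Gamma=\big(-i\ell h(\hat k)+X\big)\Gamma+\Gamma\big(-i\ell h(\hat k)+X\big)^\dagger+Y .
\label{eq:lind}
\end{equation}
Here $h$ comes from the Hamiltonian, and the real operators $X(\tau)$, $Y(\tau)$ come from the bath. Positivity of the Kossakowski matrix reads
\begin{equation}
-(X+X^\dagger)\pm iY\ge0\quad\text{(fermions)},\qquad
Y\pm i(X\Omega+\Omega X^\dagger)\ge0\quad\text{(bosons)}.
\label{eq:cp}
\end{equation}

We need a notion of local translation invariance. Let $T=T_\ell$ be a family of operators bounded uniformly in $\ell$. Let $T^x$ be $T$ seen from the site $\lfloor\ell x\rfloor$, that is, $T^x_{j,j'}=T_{j+\lfloor\ell x\rfloor,j'+\lfloor\ell x\rfloor}$. We say that $T$ has the bounded measurable \emph{symbol} $b(x,k)$, and write $T\sim b$, if
\begin{equation}
\lim_{\ell\to\infty}\int_{|x|<R}d^dx\,\big\|[T^x-b(x,\hat k)]\psi\big\|^2=0
\label{eq:symbol}
\end{equation}
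for every $R$ and every finitely supported $\psi$, and the same holds for $T^\dagger$ and $b^\dagger$. Our assumptions are the following.
\begin{enumerate}
\item[(H1)] The Hamiltonian is translation invariant, with exponentially decaying couplings. For fermions $h(k)$ is Hermitian. For bosons $H=\frac12r^TMr$ and $h(k)=i\Omega M(k)$, with $M(k)>0$ for all $k$.
\item[(H2)] $\Gamma(0)\sim g_0(x,k)$, $X(\tau)\sim\sx(x,k,\tau)$ and $Y(\tau)\sim\sy(x,k,\tau)$. In operator norm, $X$ and $Y$ are bounded and piecewise continuous in $\tau$, uniformly in $\ell$.
\item[(H3)] The regions $A_i\subset\mathbb R^d$ are bounded and disjoint, with boundaries of measure zero. The operator $P_i$ projects on the sites with $j/\ell\in A_i$.
\end{enumerate}
Assumption (H2) admits every translation-invariant Gaussian state with bounded $\Gamma$, including Fermi seas and thermal states. It also admits junctions of such states, and rates that are piecewise continuous functions of $j/\ell$. No reflection or time-reversal symmetry is required.

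Set $J=1$ for fermions and $J=\Omega$ for bosons, and let
\[
C=i\Gamma J,\qquad P=P_1+P_2,\qquad \Sigma=P_1-P_2 .
\]
The negativity between $A_1$ and $A_2$ is a known function $\cE=\Phi(C,P_1,P_2)$. For the fermionic partial transpose~\cite{SSR}, the formula of Ref.~\cite{EEZ} (see also Ref.~\cite{source}) can be written as
\begin{equation}
\Phi=\frac14\Tr\Big[\ln(1+N^2)+\ln\frac{1+\sqrt{1-\Xi^2}}2\Big],
\label{eq:phiF}
\end{equation}
with $N=PCP$ and $\Xi=(1+N^2)^{-1/2}(\Sigma N+N\Sigma)(1+N^2)^{-1/2}$. We have $\|\Xi\|\le1$, because $(\Sigma\pm N)^2\ge0$. For bosons~\cite{VW,AEPW},
\begin{equation}
\Phi=\frac12\sum_{\mu\ne0}\max(0,-\ln|\mu|),
\label{eq:phiB}
\end{equation}
where $\mu$ runs over the eigenvalues of $PC\Sigma$, counted with multiplicity.

\subsection{Multiplets and main result}

For almost every $k$ we can write $h(k)=\sum_a\varepsilon_a(k)\Pi_a(k)$, with distinct real eigenvalues $\varepsilon_a$, spectral projectors $\Pi_a$ and bounded velocities $v_a=\nabla\varepsilon_a$ (Appendix~\ref{app:prop}). Bands may cross or be degenerate. The member $a$ of the multiplet born at $x$ is found at $x+v_a\tau$. The members that lie in $A_i$ are therefore selected by
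\begin{equation}
p_i(x,k,\tau)=\sum_a\mathbf 1_{A_i}(x+v_a\tau)\,\Pi_a(k).
\label{eq:p}
\end{equation}
We define the $2n\times2n$ correlation matrix $G(x,k,\tau)$ of the multiplet by $G(x,k,0)=g_0(x,k)$ and
\begin{equation}
\begin{gathered}
\partial_\tau G=\bar\sx\,G+G\,\bar\sx^\dagger+\bar\sy,\\
\bar\sx=\sum_a\Pi_a\,\sx(x+v_a\tau,k,\tau)\,\Pi_a,\qquad
\bar\sy=\sum_a\Pi_a\,\sy(x+v_a\tau,k,\tau)\,\Pi_a^\dagger .
\end{gathered}
\label{eq:G}
\end{equation}
Thus each member feels the bath along its own trajectory. Write $\scc=iGJ$ and $\int_{x,k}=\int d^dx\int_{[-\pi,\pi]^d}d^dk/(2\pi)^d$.

\begin{theorem}\label{th:main}
Assume (H1)--(H3) and fix $\tau\ge0$. Let $F$ be a polynomial in noncommuting variables, each of whose monomials contains some $P_i$. At time $t=\tau\ell$,
\begin{equation}
\lim_{\ell\to\infty}\ell^{-d}\Tr F(C,P_1,P_2,\dots)=\int_{x,k}\tr F(\scc,p_1,p_2,\dots).
\label{eq:moments}
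\end{equation}
Moreover, for both fermions and bosons,
\begin{equation}
\lim_{\ell\to\infty}\ell^{-d}\,\cE=E(\tau):=\frac12\int_{x,k}e(x,k,\tau),\qquad e:=2\,\Phi(\scc,p_1,p_2).
\label{eq:main}
\end{equation}
The analogous limits hold for the R\'enyi and von Neumann entropies.
\end{theorem}

The weight $e$ is the negativity of an actual finite system. Regard $\mathbb C^{2n}$ as $\mathbb R^{4n}$, which amounts to taking the modes at $k$ and $-k$ together. Then $G$ is the covariance matrix of a Gaussian state of $2n$ modes, and the $\Pi_a$ split these modes into subsystems. Passing to real matrices doubles the spectra in Eqs.~\eqref{eq:phiF} and~\eqref{eq:phiB}, up to signs. Hence $e$ is the negativity between the members in $A_1$ and those in $A_2$. The factor $1/2$ in Eq.~\eqref{eq:main} avoids counting $\pm k$ twice.

For a homogeneous bath, $G$ is the weak-dissipation limit of the evolved cell correlator with its Hamiltonian phases removed. In $d=1$, Eq.~\eqref{eq:main} is then the conjecture of Ref.~\cite{source}. For fermions the theorem also holds under periodic driving, as shown at the end of Appendix~\ref{app:main}.

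\begin{corollary}\label{cor:mono}
Let $E_0(\tau)$ be the value of $E(\tau)$ for $X=Y=0$. Then $E(\tau)\le E_0(\tau)$.
\end{corollary}
\begin{proof}
The solution of Eq.~\eqref{eq:G} has the form
\begin{equation}
G=Tg_0T^\dagger+D,
\label{eq:channel}
\end{equation}
where $T$ is the propagator of $\bar\sx$, and neither $T$ nor $D$ couples different bands. The inequalities~\eqref{eq:cp} pass to the symbols (Lemma~\ref{lem:calc}). Since $\Pi_aJ=J\Pi_a^\dagger$, compressing them with $\Pi_a(\cdot)\Pi_a^\dagger$ gives the same inequalities for each band. Each member therefore undergoes a quantum channel of its own. Local channels do not increase the negativity~\cite{VW,SR}, and the $p_i$ do not depend on the bath.
\end{proof}

The corollary also applies to baths whose Lindblad operators act on several sites and can create entanglement microscopically.

\section{Applications to fermionic systems}
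\label{sec:ferm}

\subsection{Absence of sudden death}

Let $\cE_{\rm ord}$ be the negativity defined by the ordinary partial transpose on the product of the Fock spaces of $A_1$ and $A_2$. For adjacent intervals it is the negativity of the Jordan--Wigner spin chain. The ordinary partial transpose is not Gaussian~\cite{EZ}, so $\cE_{\rm ord}$ is not given by Eq.~\eqref{eq:phiF}.

\begin{theorem}\label{th:ferm}
For fermions, under (H1)--(H3), $\ell^{-d}\cE_{\rm ord}$ also converges to $E(\tau)$. With $\nu=\sup_{\ell,s\le\tau}\|X(s)\|$,
\begin{equation}
E(\tau)\ge\frac14\int_{x,k}\ln\big(1+e^{-4\nu\tau}\|p_1g_0p_2\|^2\big).
\label{eq:lower}
\end{equation}
In particular, $E(\tau)>0$ if and only if $E_0(\tau)>0$.
\end{theorem}

The proof is in Appendix~\ref{app:ferm}. The weight in the limit of $\cE_{\rm ord}$ is the \emph{fermionic} negativity of the multiplet. Adding up the ordinary negativities of the multiplets gives a wrong answer, as we show next.

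\subsection{Pairs with gain and loss}

Take on-site gain and loss at rates $\gamma_\pm(j/\ell,\tau)/\ell$, and let $\gamma=\gamma_++\gamma_-$, so that $\sx=-\gamma/2$. In the quenches of Ref.~\cite{source} the multiplets split into pairs $\eta_1,\eta_2$, with occupations $n_1,n_2$ and a single coherence of modulus $\zeta$. Equation~\eqref{eq:G} becomes
\begin{equation}
\partial_\tau n_a=-\gamma n_a+\gamma_+u_k^2+\gamma_-(1-u_k^2),\qquad
\zeta(\tau)=\zeta(0)\,e^{-\frac12\sum_a\int_0^\tau\gamma(x+v_as,s)\,ds}.
\label{eq:pairdyn}
\end{equation}
The rates in the first equation are evaluated at $x+v_a\tau$. Here $u_k^2=1$ in the tight-binding chain and $u_k^2=\cos^2(\Delta_k/2)$ in the Kitaev chain, with $\Delta_k$ the Bogoliubov angle.

For $\zeta=|\langle\eta_1^\dagger\eta_2\rangle|$, a shared pair has negativity (Appendix~\ref{app:ferm})
\begin{equation}
e_2=\ln\Big[q+\sqrt{(1-q)^2+4\zeta^2}\Big],\qquad q=n_1+n_2-2n_1n_2+2\zeta^2 .
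\label{eq:pair}
\end{equation}
For $\zeta=|\langle\eta_1\eta_2\rangle|$ one replaces $n_2$ by $1-n_2$. In a chain, $E$ is the integral of $e_2$ over the shared pairs, with measure $dx\,dk/2\pi$ and $k\in[0,\pi]$.

For uniform rates put $\lambda=e^{-\gamma\tau}$ and $n_\infty=\gamma_+/\gamma$. The dimer quench gives $q=\lambda+2n_\infty(1-n_\infty)(1-\lambda)^2$ and $2\zeta=\lambda\sin k$. In the notation $A_{k,t},B_{k,t}$ of Ref.~\cite{source}, the Kitaev quench gives $q=(1+A_{k,t}^2+B_{k,t}^2)/2$ and $2\zeta=|B_{k,t}|$. These reproduce the two fermionic formulas in the main text of that work, which are thereby proved.

For the N\'eel state with $\gamma_+=\gamma_-$ we have $n_a=1/2$ and $\zeta=\lambda/2$, so $e_2=\ln(1+\lambda^2)$. Viewed as two qubits, this pair has a positive partial transpose when $(1-\lambda^2)/4\ge\lambda/2$, that is, when $\lambda\le\sqrt2-1$. A sum of two-qubit negativities would thus vanish after a finite time. By Theorem~\ref{th:ferm}, $\cE_{\rm ord}$ for adjacent intervals stays extensive at every $\tau>0$.

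\subsection{Finite dissipation rates}

Caceffo and Alba expected their formula to survive at finite rates for some types of dissipation. Finite rates mean $\gamma\propto\ell$. The prediction is then exponentially small in $\ell$, so the meaningful question concerns the relative error.

\begin{theorem}\label{th:finite}
Assume (H1)--(H3), let the fermionic Hamiltonian conserve the particle number, and take uniform gain and loss with fixed $n_\infty\in(0,1)$. Fix $\tau>0$, and regard $\cE$ and $E$ as functions of $\lambda=e^{-\gamma\tau}$. Then
\begin{equation}
\lim_{\ell\to\infty}\ \sup_{0<\lambda\le1}\lambda^{-2}\,\big|\ell^{-d}\cE(\lambda)-E(\lambda)\big|=0 .
\label{eq:finite}
\end{equation}
If $E_0(\tau)>0$, then $\cE/(\ell^dE)\to1$ however $\gamma$ depends on $\ell$.

The last conclusion fails for adjacent intervals after a homogeneous quench in the Kitaev chain with nonzero pairing, $\gamma_+\ne\gamma_-$ and $\gamma\propto\ell$. There $\cE$ stays bounded away from zero while $\ell E\to0$.
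\end{theorem}

The proof is in Appendix~\ref{app:ferm}. The failure is caused by the negativity of the steady state at the contact between the intervals, which quasiparticles do not describe.

\section{Applications to bosonic systems}
\label{sec:bos}

Consider a mass quench in a gapped harmonic lattice, with on-site gain and loss. Let $z^2=m\omega(k)$ be the product of mass and frequency after the quench, and $z_0^2$ its value before. The multiplets are pairs with $\zeta=|\langle\eta_1\eta_2\rangle|$. Along the trajectories, Eq.~\eqref{eq:G} gives
\begin{equation}
\partial_\tau(2n_a+1)=-(\gamma_--\gamma_+)(2n_a+1)+(\gamma_++\gamma_-)\frac{z^2+z^{-2}}2 ,
\end{equation}
and $\zeta$ obeys Eq.~\eqref{eq:pairdyn} with $\gamma$ replaced by $\gamma_--\gamma_+$. By Eq.~\eqref{eq:phiB}, a shared pair contributes
\begin{equation}
e_2=\max(0,-\ln\mu),\qquad \mu=n_1+n_2+1-\sqrt{(n_1-n_2)^2+4\zeta^2}.
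\end{equation}
For uniform rates, with $\delta=e^{-(\gamma_--\gamma_+)\tau}$,
\begin{equation}
\mu=\delta\,\min\Big(\frac{z^2}{z_0^2},\frac{z_0^2}{z^2}\Big)+(1-\delta)\,\frac{\gamma_-+\gamma_+}{\gamma_--\gamma_+}\,\frac{z^2+z^{-2}}2 .
\end{equation}
This proves the harmonic-chain formula of Ref.~\cite{source}, and with it the sudden death of the extensive negativity found there.

A vanishing negativity does not exclude bound entanglement, as Ref.~\cite{source} points out. The next result shows that sudden death is general and bounds what can remain. Let $V=\sgn(h(\hat k))\,i\Omega$ be the covariance matrix of the ground state.

\begin{theorem}\label{th:bos}
Assume (H1) for bosons. Let $\Gamma(0),X,Y$ be bounded, and $X,Y$ piecewise continuous in $\tau$, all uniformly in $\ell$. Suppose that for some $\kappa>0$, at all times,
\begin{equation}
Y\pm i(X\Omega+\Omega X^\dagger)\ge\kappa V .
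\label{eq:margin}
\end{equation}
Then, for each $\tau>1/\kappa$ and all sufficiently large $\ell$, we have $\Gamma\ge V$ at time $t=\tau\ell$. Consequently, the negativity and the entanglement of formation between any two finite regions are at most their ground-state values.
\end{theorem}

The proof is in Appendix~\ref{app:bos}. It does not require the bath or the initial state to be slowly varying in space. Condition~\eqref{eq:margin} says that $\ell$ times the Kossakowski matrix is uniformly positive. For on-site gain and loss it holds with $\kappa=2\inf\min(\gamma_+,\gamma_-)/\|V\|$.

In the ground state every multiplet is a product of vacua. By Theorem~\ref{th:main}, its negativity and the entropy of $A_1$ are then $o(\ell^d)$, and the latter bounds the entanglement of formation. For boxes in the gapped harmonic lattice both are $O(\ell^{d-1})$~\cite{CEPD}. Hence no extensive entanglement, distillable or bound, survives beyond $\tau=1/\kappa$.

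\section{Inhomogeneous baths}
\label{sec:inh}

Consider the tight-binding chain, with velocities $\pm v=\pm\sin k$, prepared in the N\'eel state. Let gain and loss with $\gamma_+=\gamma_-=\gamma/2$ act only on the half line $x>0$. Take $A_1=[-1,0)$, $A_2=[0,1)$ and $\tau\le1/2$, measuring $x$ in units of $\ell$ sites.

A pair is shared if it was born at $|x|<v\tau$. Its members have spent a total time $u=\tau+x/v$ in the bath, whatever the sign of $x$. Equation~\eqref{eq:pairdyn} gives $n_a=1/2$ and $4\zeta^2=e^{-\gamma u}$, so $e_2=\ln(1+e^{-\gamma u})$. Using $dx=v\,du$ and $\int_0^\pi\sin k\,dk/2\pi=1/\pi$, we find
\begin{equation}
E(\tau)=\frac1\pi\int_0^{2\tau}\ln(1+e^{-\gamma u})\,du
=\frac{\pi}{12\gamma}+\frac{\mathrm{Li}_2(-e^{-2\gamma\tau})}{\pi\gamma}.
\end{equation}
For $\gamma\tau\gg1$ the negativity reaches the plateau $\pi/(12\gamma)$. It is sustained by pairs whose right mover has only just entered the bath.

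A uniform bath gives instead $E=(2\tau/\pi)\ln(1+e^{-2\gamma\tau})$, which decays exponentially. Damping each pair with the rate of its cell of origin would predict linear growth. The dependence on trajectories in Eq.~\eqref{eq:G} is therefore essential.

\section{Conclusions \& Outlook}
\label{sec:concl}

We have proved that the negativity of weakly dissipative quadratic systems is, to leading order, a sum over quasiparticle multiplets. In this limit any linear bath satisfying (H2) acts as independent noise on each quasiparticle. Fermionic entanglement survives this noise for all finite $\tau$, while noise of full rank removes extensive bosonic entanglement in a finite time.

Several questions remain. Our assumptions are too weak to give a rate of convergence, so the $1/\ell$ corrections observed in Ref.~\cite{source} are not explained here. We have not treated gapless bosons, inhomogeneous Hamiltonians, or disjoint spin blocks, whose state involves a Jordan--Wigner string. Dephasing and interactions break Gaussianity and need different methods.

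\appendix

\section{Calculus of symbols}
\label{app:symb}

Let $\chi_R$ project on the sites with $|j|<R\ell$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Put $\|b\|_R^2=\int_{x,k}\mathbf 1_{|x|<R}\tr b^\dagger b$. The letter $K$ denotes constants independent of $\ell$.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(i)] The relation $\sim$ is preserved by sums, products and adjoints, by norm limits that are uniform in $\ell$, and by integration over a parameter with an integrable norm bound. If $T\sim b$, then $\|b\|_\infty\le\sup_\ell\|T\|$, and $T\ge0$ implies $b\ge0$.
\item[(ii)] If $f$ is bounded and continuous almost everywhere, then $f(\hat\jmath/\ell)\sim f(x)$. If $b_\ell(k)\to b(k)$ boundedly and almost everywhere, then $b_\ell(\hat k)\sim b(k)$.
\item[(iii)] If $T\sim b$, then $\ell^{-d}\Tr\chi_RT\to\int_{x,k}\mathbf 1_{|x|<R}\tr b$ and $\ell^{-d/2}\|T\chi_R\|_2\to\|b\|_R$.
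\item[(iv)] Let $T$ and $b$ be bounded. Suppose that for all $R,\epsilon>0$ there is $T'\sim b'$ such that $\|b-b'\|_R<\epsilon$ and, for large $\ell$, both $\|(T-T')\chi_R\|_2$ and $\|(T-T')^\dagger\chi_R\|_2$ are below $\epsilon\,\ell^{d/2}$. Then $T\sim b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Eq.~\eqref{eq:symbol}, every subsequence has a further subsequence along which $T^x\to b(x,\hat k)$ strongly, together with the adjoints, for almost every $x$. For bounded sequences this convergence respects algebraic operations, uniform norm limits, norm bounds and positivity. Dominated convergence in $x$ then restores Eq.~\eqref{eq:symbol}. Integrals over a parameter follow from Minkowski's inequality and dominated convergence.

(ii) The first claim holds at each point of continuity of $f$. The second is dominated convergence in Fourier space.

(iii) We have $\ell^{-d}\Tr\chi_RT=\int d^dx\,\mathbf 1_{|\lfloor\ell x\rfloor|<R\ell}\tr T^x_{0,0}$. The diagonal block of $b(x,\hat k)$ is the average of $b(x,k)$ over $k$, which gives the first limit. Applying it to $T^\dagger T$ gives the second.

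(iv) For a basis vector $\psi$, any family $Z$ and large $\ell$,
\[
\int_{|x|<R}\|Z^x\psi\|^2d^dx\le\ell^{-d}\|Z\chi_{R+1}\|_2^2,\qquad
\int_{|x|<R}\|b(x,\hat k)\psi\|^2d^dx\le\|b\|_R^2 .
\]
Apply these bounds to $T-T'$, to $b-b'$ and to their adjoints, and let $\epsilon\to0$.
\end{proof}

\section{Propagation and secular average}
\label{app:prop}

The matrix $h(k)$ is real analytic. It is Hermitian or, for bosons, similar to the Hermitian matrix $M^{1/2}i\Omega M^{1/2}$ through the bounded and boundedly invertible map $M^{1/2}$. Hence the $\Pi_a$ are bounded, the $\varepsilon_a$ are real, and $U_s=e^{-i\ell s\,h(\hat k)}$ is bounded uniformly in $s$ and $\ell$. From $hJ=Jh^\dagger$ we get
\begin{equation}
\Pi_aJ=J\Pi_a^\dagger,\qquad U_sJU_s^\dagger=J .
\label{eq:J}
\end{equation}

Let $m$ be the largest number of distinct eigenvalues of $h(k)$. This number is attained exactly where the analytic function $\det[\tr h^{i+j}]_{i,j=0}^{m-1}$ is nonzero, which is an open set of full measure. On this set eigenvalues cannot split further, so the $\varepsilon_a$ and $\Pi_a$ are analytic. The eigenvalues of a smooth Hermitian matrix are Lipschitz, so $|v_a|\le v_{\max}<\infty$.

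\begin{lemma}\label{lem:prop}
\begin{enumerate}
\item[(a)] If $R'>R+v_{\max}|s|$, then $\|(1-\chi_{R'})U_s\chi_R\|_2=o(\ell^{d/2})$. The same holds for $U_s^\dagger$.
\item[(b)] If $T\sim f(x)$ with $f$ scalar, then $U_s^{-1}TU_s\sim\sum_af(x+v_as)\Pi_a$.
\item[(c)] If $T\sim b(x,k)$, then
$\int_{s_1}^{s_2}U_s^{-1}TU_s\,ds\sim\int_{s_1}^{s_2}\sum_a\Pi_a\,b(x+v_as,k)\,\Pi_a\,ds$.
\end{enumerate}
\end{lemma}
\begin{proof}
First take $T=f(\hat\jmath/\ell)\,b(\hat k)$, with $b$ bounded and $f$ smooth and compactly supported. Write $f(x)=\int\hat f(q)e^{iq\cdot x}d^dq$. A plane wave shifts the momentum, so
\[
U_s^{-1}e^{iq\cdot\hat\jmath/\ell}\,b(\hat k)\,U_s=e^{iq\cdot\hat\jmath/\ell}\phi_\ell(\hat k),\qquad
\phi_\ell(k)=e^{i\ell s\,h(k+q/\ell)}\,b(k)\,e^{-i\ell s\,h(k)} .
\]
The function $\phi_\ell$ is uniformly bounded. For fixed $q$ and almost every $k$, uniformly for bounded $s$,
\begin{equation}
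\phi_\ell(k)=\sum_{a,a'}e^{i\ell s(\varepsilon_a-\varepsilon_{a'})}\,e^{iq\cdot v_as}\,\Pi_ab\,\Pi_{a'}+o(1).
\label{eq:phase}
\end{equation}
If $b=1$, the terms with $a\ne a'$ vanish. For general $b$, they tend to zero after integration over $s$. Since $\hat f$ is integrable, Lemma~\ref{lem:calc}(i,ii) proves (b) and (c) for such $T$ and for finite sums of them.

For (a), choose a smooth $f$ that equals $1$ on the ball of radius $R+v_{\max}|s|$ and vanishes for $|x|\ge R'$. By the case just proved,
\[
Z:=U_s^{-1}[1-f(\hat\jmath/\ell)]U_s\chi_R\sim0 ,
\]
so $\|Z\|_2=o(\ell^{d/2})$ by Lemma~\ref{lem:calc}(iii). The claim follows from $(1-\chi_{R'})U_s\chi_R=(1-\chi_{R'})U_sZ$. The same argument with $h^\dagger$ in place of $h$ covers $U_s^\dagger$.

Now let $T\sim b$ be general. Fix $R$ and $\epsilon$, and take $R'$ as in (a) for all the times involved. Choose a finite sum $b'=\sum_if_i(x)b_i(k)$ of the type above with $\|b-b'\|_{R'}<\epsilon$. In case (b), take $b'$ scalar and independent of $k$. With $T'=\sum_if_i(\hat\jmath/\ell)b_i(\hat k)$,
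\begin{align*}
\|U_s^{-1}(T-T')U_s\chi_R\|_2
&\le K\|(T-T')\chi_{R'}\|_2+K\|T-T'\|\,\|(1-\chi_{R'})U_s\chi_R\|_2\\
&\le[K\epsilon+o(1)]\,\ell^{d/2},
\end{align*}
where $K$ does not depend on $T'$. The adjoint obeys the same bound, and dominated convergence allows integration over $s$. The symbols claimed for $T$ and $T'$ differ by at most $K\epsilon$ in $\|\cdot\|_R$, because at fixed $k$ the shift $x\mapsto x+v_as$ preserves the measure. Lemma~\ref{lem:calc}(iv) concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

\emph{The state.} Write $U^{-\dagger}=(U^\dagger)^{-1}$ and define $\Gamma_I=U_\tau^{-1}\Gamma U_\tau^{-\dagger}$. Equation~\eqref{eq:lind} becomes
\begin{equation}
\partial_\tau\Gamma_I=X_I\Gamma_I+\Gamma_IX_I^\dagger+Y_I,\qquad
X_I=U_\tau^{-1}XU_\tau,\qquad Y_I=U_\tau^{-1}YU_\tau^{-\dagger}.
\label{eq:int}
\end{equation}
The coefficients are uniformly bounded, so Gronwall's inequality bounds $\Gamma_I$ and $\Gamma$ uniformly in $\ell$. By Eq.~\eqref{eq:J}, $Y_I=U_\tau^{-1}(YJ^{-1})U_\tau J$ and $J^{-1}\Pi_aJ=\Pi_a^\dagger$. Approximate $X$ and $Y$ by step functions of time and apply Lemma~\ref{lem:prop}(c). On every time interval this gives
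\[
\int X_I\,ds\sim\int\bar\sx\,ds,\qquad \int Y_I\,ds\sim\int\bar\sy\,ds .
\]

Divide $[0,\tau]$ into intervals of length $\delta$. On each of them, the solution of Eq.~\eqref{eq:int} is updated by
\[
\Gamma_I\mapsto\Gamma_I+\Big(\int X_I\Big)\Gamma_I+\Gamma_I\Big(\int X_I\Big)^\dagger+\int Y_I ,
\]
up to an error $O(\delta^2)$ in norm, uniformly in $\ell$. By Lemma~\ref{lem:calc}(i), the symbols of the iterates of this map are the iterates of the same scheme for Eq.~\eqref{eq:G}. Both schemes have total error $O(\delta)$, so $\Gamma_I\sim G$. The conditions $\pm i\Gamma_I\le1$ (fermions) and $\Gamma_I\pm i\Omega\ge0$ (bosons) pass to $G$, which is therefore a valid covariance matrix.

Equation~\eqref{eq:J} gives $U_\tau^{-1}CU_\tau=i\Gamma_IJ$. Together with Lemma~\ref{lem:prop}(b), this shows
\begin{equation}
U_\tau^{-1}CU_\tau\sim\scc,\qquad U_\tau^{-1}P_iU_\tau\sim p_i .
\label{eq:both}
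\end{equation}

\emph{Polynomials.} By cyclicity of the trace, it suffices to consider $P_iWP_i$ with $W$ a monomial. Put $Z=U_\tau^{-1}P_iWP_iU_\tau$, which has the same trace. By Eq.~\eqref{eq:both}, its symbol is the same monomial in $\scc,p_1,p_2,\dots$. This symbol vanishes for $|x|\ge R'$ when $R'$ is large. For such $R'$, Lemma~\ref{lem:prop}(a) gives
\[
|\Tr(1-\chi_{R'})Z|\le K\|(1-\chi_{R'})U_\tau^{-1}P_i\|_2\,\|P_i\|_2=o(\ell^d).
\]
Lemma~\ref{lem:calc}(iii) now yields Eq.~\eqref{eq:moments}.

\emph{Fermionic negativity.} The two functions of $N$ and $\Xi$ in Eq.~\eqref{eq:phiF} are continuous on $[-1,1]$ and vanish at $0$. Approximate them uniformly by polynomials without constant term, and then approximate $(1+N^2)^{-1/2}$ by a polynomial in $N$. The operator under the trace is then within $\epsilon$ in norm of a polynomial in $C,P_1,P_2$ supported on the range of $P$. This polynomial does not depend on $\ell$. The error in the trace is at most $\epsilon\operatorname{rank}P\le K\epsilon\,\ell^d$. The same polynomial approximates $\int_{x,k}\Phi(\scc,p_1,p_2)$ within $K\epsilon$. Equation~\eqref{eq:main} follows from Eq.~\eqref{eq:moments} as $\epsilon\to0$.

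\emph{Bosonic negativity.} Let $\Gamma_A$ be the restriction of $\Gamma$ to the range of $P$. We have $\Gamma_A\le K$. The uncertainty relation implies $\Gamma_A\ge\Omega^T\Gamma_A^{-1}\Omega$, and hence $\Gamma_A\ge1/K$. On this range, $PC\Sigma=\Gamma_A\,i\Omega\Sigma$, where $i\Omega\Sigma$ is Hermitian and unitary. The nonzero eigenvalues of $PC\Sigma$ therefore lie in the real set $I=\{1/K\le|\mu|\le K\}$.

Put $p=p_1+p_2$ and $\sigma=p_1-p_2$. By Eq.~\eqref{eq:J},
\[
p\,\scc\,\sigma=(pGp^\dagger)(i\Omega\sigma).
\]
This is a positive semidefinite matrix times a Hermitian one, so its spectrum is real, and it is bounded uniformly in $x$ and $k$.

Apply Eq.~\eqref{eq:moments} to the powers $(PC\Sigma)^r$ with $r\ge2$. All the moments of the measure $\ell^{-d}\sum_\mu\mu^2\delta_\mu$ converge to those of $\int_{x,k}\sum_\mu\mu^2\delta_\mu$, built from the eigenvalues of $p\,\scc\,\sigma$. The supports are bounded, so the measures converge weakly, and the limit is also supported in $I$. The function $\mu^{-2}\max(0,-\ln|\mu|)$ is continuous on $I$. Integrating it proves Eq.~\eqref{eq:main}.

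The entropies are sums of continuous functions of the eigenvalues of $P_1CP_1$ on the range of $P_1$. They follow from the same arguments with $P_2=0$. \qed

\medskip
\emph{Periodic driving.} For fermions, let $h(k,t)$ be piecewise continuous and $1$-periodic in the microscopic time $t$, with (H1) holding uniformly. Write the one-period propagator as $\sum_ae^{-i\varepsilon_a}\Pi_a$, with distinct eigenvalues. As in Appendix~\ref{app:prop}, these data are locally analytic on an open set of full measure, and the $v_a$ are bounded.

The full propagator is $w(k,t)\sum_ae^{-i\varepsilon_at}\Pi_a$, with $w$ unitary and $1$-periodic in $t$. Equation~\eqref{eq:phase} then holds with $b$ replaced by $w^\dagger bw$, evaluated at $t=\ell s$. For $a\ne a'$ we have $\varepsilon_a-\varepsilon_{a'}\notin2\pi\mathbb Z$, so these terms again disappear on integrating over $s$. In the diagonal terms, $w^\dagger bw$ is replaced by its average over a period. The rest of the proof is unchanged. Theorem~\ref{th:main} thus holds with quasienergy bands, and with $\sx,\sy$ replaced by the period averages of $w^\dagger\sx w$ and $w^\dagger\sy w$.

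\section{Details for fermions}
\label{app:ferm}

\subsection{Proof of Theorem~\ref{th:ferm}}

Expand the reduced state $\rho$ in Majorana monomials. Let $O_\pm$ be obtained by multiplying each Majorana operator of $A_2$ by $\pm i$. By definition $\cE=\ln\|O_+\|_1$~\cite{SSR}. Up to a unitary, the ordinary partial transpose is~\cite{EZ}
\[
\rho^{T}=\tfrac{1-i}2\,O_++\tfrac{1+i}2\,O_- .
\]
If $\mathcal P$ is the fermion parity of $A_2$, then $O_-=\mathcal PO_+\mathcal P$. The relation can therefore be inverted:
\[
O_+=\tfrac{1+i}2\,\rho^T+\tfrac{1-i}2\,\mathcal P\rho^T\mathcal P .
\]
The triangle inequality, applied to both relations, gives $|\cE_{\rm ord}-\cE|\le\ln\sqrt2$. (The bound $\cE_{\rm ord}\le\cE+\ln\sqrt2$ is that of Refs.~\cite{HW,EEZ}.) This proves the first claim.

Next we use an elementary bound, of which stronger versions appear in Ref.~\cite{MG}. Let $\beta=\|P_1\Gamma P_2\|$. Choose normalized Majorana operators $r$ in $A_1$ and $r'$ in $A_2$ such that $Z=irr'$ has $\langle Z\rangle=\beta$. Then $\Tr O_+=1$ and $\Tr O_+Z=i\beta$. Testing $O_+$ against the unitary $(1-i\beta Z)/\sqrt{1+\beta^2}$ gives
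\begin{equation}
\cE\ge\tfrac12\ln(1+\beta^2).
\label{eq:witness}
\end{equation}

Apply this bound to a multiplet. By Eq.~\eqref{eq:channel}, $p_1Gp_2=T\,p_1g_0p_2\,T^\dagger$, and $\|T^{-1}\|\le e^{\nu\tau}$. Hence $\beta\ge e^{-2\nu\tau}\|p_1g_0p_2\|$, which proves Eq.~\eqref{eq:lower}.

Where $p_1g_0p_2=0$, the multiplet without a bath is a product state across the two regions. Thus $E_0>0$ implies $p_1g_0p_2\ne0$ on a set of positive measure, and then $E>0$. The converse is Corollary~\ref{cor:mono}. \qed

\subsection{Negativity of a pair}

Let $\pi_{00},\pi_{01},\pi_{10},\pi_{11}$ be the occupation probabilities of the pair. Wick's theorem gives $\pi_{11}=n_1n_2-\zeta^2$, so $\pi_{01}+\pi_{10}=q$. The fermionic partial transpose moves the coherence to the block $\{00,11\}$ and multiplies it by $i$~\cite{SSR}. Up to phases, it is the direct sum of $\pi_{01}$, $\pi_{10}$ and
\[
\begin{pmatrix}\pi_{00}&i\zeta\\ i\zeta&\pi_{11}\end{pmatrix}.
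\]
A $2\times2$ matrix $B$ has trace norm $(\|B\|_2^2+2|\det B|)^{1/2}$. For this block that equals $[(\pi_{00}+\pi_{11})^2+4\zeta^2]^{1/2}$, which gives Eq.~\eqref{eq:pair}.

\subsection{Proof of Theorem~\ref{th:finite}}

Let $\Gamma_\infty$ be the on-site covariance matrix of the product state with density $n_\infty$. Uniform gain and loss correspond to $X=-\gamma/2$ and $Y=\gamma\Gamma_\infty$. Number conservation means that $\Gamma_\infty$ commutes with $h$. For any $\gamma$ we therefore have, exactly,
\begin{equation}
\Gamma=\lambda\,U_\tau\Gamma(0)U_\tau^\dagger+(1-\lambda)\Gamma_\infty,\qquad
G=\lambda g_0+(1-\lambda)\Gamma_\infty .
\label{eq:affine}
\end{equation}
Put $f_\ell(\lambda)=\ell^{-d}\cE(\lambda)$. By Theorem~\ref{th:main}, $f_\ell\to E$ pointwise on $(0,1]$. The polynomial approximation in Appendix~\ref{app:main} shows that the $f_\ell$ are equicontinuous. The convergence is thus uniform, and only a neighborhood of $\lambda=0$ needs further work.

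In Eq.~\eqref{eq:phiF} we may replace $\Xi$ by the similar matrix $B=(1+N^2)^{-1}(\Sigma N+N\Sigma)$. At $\lambda=0$ we have $\|N\|=b:=|1-2n_\infty|<1$ and $\|B\|=2b/(1+b^2)<1$. Hence there is $\lambda_0>0$, independent of $\ell$, such that $\|N\|$ and $\|B\|$ stay below a constant less than $1$ for all complex $|\lambda|\le\lambda_0$. Both functions in Eq.~\eqref{eq:phiF} are analytic in the unit disk. So the $f_\ell$ extend to uniformly bounded holomorphic functions on $|\lambda|\le\lambda_0$.

For real $\lambda$ of either sign in this disk, $\|N\|<1$, so $N$ describes a state and $f_\ell\ge0$. At $\lambda=0$ the state is a product and $f_\ell=0$. Thus $f_\ell'(0)=0$. By the maximum principle, the functions $f_\ell/\lambda^2$ are holomorphic and uniformly bounded. They converge on $(0,\lambda_0)$, so by Vitali's theorem they converge uniformly for $|\lambda|\le\lambda_0/2$. This proves Eq.~\eqref{eq:finite}.

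By Eq.~\eqref{eq:affine}, $p_1Gp_2=\lambda\,p_1g_0p_2$. If $E_0>0$, Eq.~\eqref{eq:witness} then gives $E(\lambda)\ge\lambda^2/K$. The statement on the ratio follows.

Consider finally the Kitaev chain at a fixed physical rate $\gamma'=\gamma/\ell$. As $t=\tau\ell\to\infty$, $\Gamma$ converges in norm to the steady state $g(\hat k)$, which solves
\[
-i[h(k),g(k)]=\gamma'\,[g(k)-\Gamma_\infty].
\]
Here $\Gamma_\infty\ne0$, because $\gamma_+\ne\gamma_-$. Suppose that $g$ were independent of $k$. It would then be a real antisymmetric $2\times2$ matrix, so $g=\alpha\Gamma_\infty$. Multiplying the equation by $\Gamma_\infty$ and taking the trace gives $\alpha=1$. Then $[h(k),\Gamma_\infty]=0$, which is false for nonzero pairing.

The steady state therefore correlates sites at some fixed nonzero distance. For long adjacent intervals, Eq.~\eqref{eq:witness} bounds $\cE$ away from zero. On the other hand, Eqs.~\eqref{eq:pairdyn} and~\eqref{eq:pair} give $e_2\le\ln(1+2\zeta)\le e^{-\gamma't}$, so $\ell E\to0$. \qed

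\section{Proof of Theorem~\ref{th:bos}}
\label{app:bos}

Let $Q_\pm=(1\pm\sgn h)/2$ project on positive and negative frequencies. By (H1), these are separated from zero by a gap. From $V=\sgn(h)\,i\Omega$ and Eq.~\eqref{eq:J},
\begin{equation}
Q_\pm V=VQ_\pm^\dagger=\pm i\Omega Q_\pm^\dagger=\pm Q_\pm i\Omega,\qquad
\sum_\pm Q_\pm VQ_\pm^\dagger=V,\qquad U_sVU_s^\dagger=V .
\label{eq:V}
\end{equation}
Fix $\tau>1/\kappa$, and put $\theta=s/\tau$ and $D(s)=\Gamma_I(s)-\theta V$ for $0\le s\le\tau$. Equation~\eqref{eq:int} gives
\[
\partial_sD=X_ID+DX_I^\dagger+U_s^{-1}WU_s^{-\dagger},\qquad
W=Y+\theta\,(XV+VX^\dagger)-V/\tau .
\]
Let $Z(s)$ be the propagator of $X_I$ from $s$ to $\tau$. Uniformly in $\ell$, it is bounded, boundedly invertible and Lipschitz in $s$. We have
\begin{equation}
D(\tau)=Z(0)\Gamma(0)Z(0)^\dagger+\int_0^\tau Z(s)\,U_s^{-1}W(s)\,U_s^{-\dagger}Z(s)^\dagger\,ds .
\label{eq:duhamel}
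\end{equation}
The first term is positive. We split $W$ into its four blocks with respect to $Q_\pm$.

By Eq.~\eqref{eq:V}, the diagonal blocks add up to
\[
\sum_\pm Q_\pm\big[Y\pm i\theta(X\Omega+\Omega X^\dagger)\big]Q_\pm^\dagger-V/\tau\ \ge\ (\kappa-1/\tau)\,V .
\]
The inequality holds because each bracket is a convex combination of the two operators in Eq.~\eqref{eq:margin}. Since $V\ge1/K$, these blocks contribute to Eq.~\eqref{eq:duhamel} at least a positive constant independent of $\ell$.

For the off-diagonal blocks, first let $W$ be independent of $s$, and define
\[
L=\int_0^\infty e^{-uh}\,Q_+WQ_-^\dagger\,e^{uh^\dagger}du .
\]
The gap gives $\|L\|\le K\|W\|$, and $hL-Lh^\dagger=Q_+WQ_-^\dagger$. Therefore
\[
U_s^{-1}Q_+WQ_-^\dagger U_s^{-\dagger}=\frac1{i\ell}\,\partial_s\big(U_s^{-1}LU_s^{-\dagger}\big),
\]
and the integral of this operator over any interval has norm $O(1/\ell)$. The other off-diagonal block is its adjoint. In general, $Z(s)$ and $W(s)$ can be approximated by step functions uniformly in $\ell$. The off-diagonal contribution to Eq.~\eqref{eq:duhamel} thus tends to zero in norm.

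Hence $D(\tau)\ge0$ for large $\ell$. Conjugating with $U_\tau$ gives $\Gamma\ge V$.

On any finite set of sites, the state is then obtained from the ground state by random Gaussian displacements, whose covariance is fixed by $\Gamma-V$. This is the argument used for separability in Ref.~\cite{WW}. Displacements are products of on-site unitaries. A mixture of them cannot increase the negativity or the entanglement of formation. \qed

\end{document}
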